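# Rectifying homotopy left representable skew multicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourke and Lack identified skew monoidal categories with left representable skew multicategories. We prove that the correspondence survives when the multimaps form spaces and the universal properties hold only up to homotopy. Every such skew multicategory is weakly equivalent to a simplicially enriched skew monoidal category satisfying the five usual axioms exactly. The two homotopy theories, with tensor-preserving morphisms, are equivalent. The same holds over any combinatorial symmetric monoidal model category whose objects are all cofibrant. In particular, every monoidal ∞-category is presented by a skew monoidal simplicial category. This becomes false if either unit constraint is required to be invertible.

## 1. Introduction

### Previous results

A skew monoidal category [Sz] has a tensor product, a unit $i$, and natural maps
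$$\alpha:(ab)c\to a(bc),\qquad \lambda: ia\to a,\qquad \rho:a\to ai .$$
These satisfy Mac Lane's five axioms but need not be invertible.

Bourke and Lack [BL, Theorem 6.1] constructed a 2-equivalence $U$ from skew monoidal categories and lax monoidal functors to left representable skew multicategories. It is the skew analogue of Hermida's theorem on representable multicategories [He]. Later refinements treat braidings [BL2], give a sequent calculus [UVZ], and show that multimaps of arity at most four suffice [BLo, Lo]. In all of these the universal properties are bijections.

On the homotopical side, Bourke [Bo] showed that certain skew monoidal structures on model categories descend to monoidal structures on their homotopy categories. Arakawa [Ar] proved that monoidal relative categories model monoidal ∞-categories. In that model the mapping spaces appear only after localisation.

I know of no earlier theorem producing a skew monoidal structure from universal properties that hold only up to homotopy.

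### New results

Throughout, $\mathcal V$ is a combinatorial symmetric monoidal model category in which every object is cofibrant. Examples are:

- sets, with bijections as the weak equivalences;
- small categories, with the canonical model structure;
- simplicial sets, with the Kan–Quillen or the Joyal model structure;
- chain complexes over a field.

The localisation $\gamma:\mathcal V\to\mathrm{Ho}\,\mathcal V$ is strong symmetric monoidal. So a skew multicategory $A$ enriched in $\mathcal V$ gives a skew multicategory $\gamma A$ enriched in $\mathrm{Ho}\,\mathcal V$. Using the terminology recalled in §2, we make three definitions.

- $A$ is *homotopy left representable* if $\gamma A$ is left representable.
- A morphism $F$ is a *weak equivalence* if $\gamma F$ is an equivalence. These are the usual Dwyer–Kan equivalences.
- $F$ is *homotopy strong* if $\gamma F$ preserves left universal multimaps.

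Let $\mathcal M$ be the category of small homotopy left representable skew $\mathcal V$-multicategories and homotopy strong morphisms. Let $\mathrm{Skew}^{\mathrm{str}}_{\mathcal V}$ be the category of small skew monoidal $\mathcal V$-categories and *strict* monoidal $\mathcal V$-functors. In both, $W$ denotes the Dwyer–Kan equivalences.

**Theorem A.**

1. *$U$ extends to a 2-equivalence from skew monoidal $\mathcal V$-categories and lax monoidal $\mathcal V$-functors to left representable skew $\mathcal V$-multicategories.*
2. *A small skew $\mathcal V$-multicategory $A$ is homotopy left representable if and only if there are weak equivalences $A\leftarrow R\to UC$ with $C$ a small skew monoidal $\mathcal V$-category. One may take $C$ to have fibrant hom-objects.*
3. *$U$ induces an equivalence of ∞-categories*
$$\mathrm{Skew}^{\mathrm{str}}_{\mathcal V}[W^{-1}]\;\simeq\;\mathcal M[W^{-1}].$$

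For $\mathcal V=\mathbf{Set}$, part 1 is the Bourke–Lack theorem, and its enriched form is a routine consequence. Parts 2 and 3 are the new results. They say that no higher coherence data are needed in any dimension, either on objects or on tensor-preserving morphisms.

**Theorem B.** *Every small monoidal ∞-category is presented by a skew monoidal category enriched in Kan complexes in which $\alpha,\lambda,\rho$ are homotopy equivalences. There is a monoidal ∞-category for which, in every such presentation, neither $\lambda_i$ nor $\rho_i$ is an isomorphism.*

Thus Theorem A is specific to the skew setting. The corresponding extension of Hermida's theorem is false. So is the corresponding extension of [BL, Theorem 6.3], which treats the case of invertible $\lambda$.

Part 3 concerns tensor-preserving morphisms. I do not prove its analogue for the localisation of the category of all lax monoidal functors.

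### Method and credits

We embed $A$ contravariantly in a category of modules and replace the representable modules by injectively fibrant ones. The unit $I$ is a fibrant replacement of the module of loose multimaps. The tensor product of $X$ and $Y$ is the power of $X$ by $[Y,I]$. Powers preserve fibrancy, so no further replacement is needed and the axioms hold strictly.

The formal construction in §3 is a multicategorical form of the skew structure obtained from an action with an adjoint [LS, Pr]. The comparison by spans in §4 follows the method of logical relations and inverse diagrams (compare [Sh]). The idea that weakening units avoids the Eckmann–Hilton obstruction to strictification goes back to Simpson [Si]; see also [JK].

## 2. The strict enriched correspondence

Formulas with elements denote morphisms of the enriching category, each variable being used once. A *point* of an object is a map to it from the monoidal unit $\mathbb 1$.

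### Skew multicategories

We use the definition of [BL], enriched in a symmetric monoidal category, in the notation of [UVZ]. Let $\Gamma,\Delta$ denote lists of objects. There are objects $A(a|\Gamma;c)$ of *tight* multimaps with inputs $a\Gamma$, and objects $A(-|\Gamma;c)$ of *loose* multimaps with inputs $\Gamma$. They carry the following structure.

**(S1)** The loose multimaps form an enriched multicategory.

**(S2)** There is an associative, unital substitution $t(\bar g)$ of loose multimaps into the inputs $\Gamma$ of $t\in A(a|\Gamma;c)$.

**(S3)** For $f\in A(a|\Gamma;b)$ and $t\in A(b|\Delta;c)$ there is a composite $t\circ f\in A(a|\Gamma\Delta;c)$. Composition is associative, has identities $1_a\in A(a|\,;a)$, and satisfies $(t\circ f)(\bar g,\bar g')=t(\bar g')\circ f(\bar g)$.

**(S4)** There are maps $j:A(a|\Gamma;c)\to A(-|a\Gamma;c)$ such that $j1_a$ is the loose identity, $j(t(\bar g))=(jt)(1,\bar g)$, and $j(t\circ f)=jt\circ_1 jf$.

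For loose $f$ put $t\circ f=jt\circ_1 f$. A *context* is a pair $(s|\Gamma)$, where $s$ is an object or the symbol $-$. A point $\theta$ of $A(s|\Gamma;m)$ is *left universal* if
$$-\circ\theta:\ A(m|\Delta;c)\longrightarrow A(s|\Gamma\Delta;c)$$
is invertible for all $\Delta$ and $c$. We call $A$ *left representable* if every context has a left universal point.

Identities are left universal, and left universal points are closed under $\circ$. So left representability amounts to the existence of left universal points
$$\theta_0\in A(-|\,;i),\qquad \theta_{a,b}\in A(a|b;ab).$$
If these are specified, we say that $A$ has *chosen tensors*. A morphism preserving them is *strict*.

A morphism is an *equivalence* if it is invertible on all hom-objects and every object of its target is isomorphic, through tight unary points, to an object in its image. Tight isomorphisms can be substituted in every position, and they induce isomorphisms of hom-objects compatible with $\circ$. This gives:

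**(E)** Equivalences satisfy two-out-of-three. They preserve and reflect left universal points. The source of an equivalence is left representable if and only if its target is.

### Proof of Theorem A(1)

A *skew monoidal $\mathcal V$-category* is a $\mathcal V$-category $C$ with a $\mathcal V$-functor $C\otimes C\to C$, an object $i$, and $\mathcal V$-natural maps $\alpha,\lambda,\rho$ satisfying the five axioms.

We recall the explicit form of the ordinary theorem [BL, §§6.1–6.2]. With products bracketed to the left,
$$UC(a|b_1\dots b_n;c)=C(ab_1\cdots b_n,c),\qquad UC(-|b_1\dots b_n;c)=C(ib_1\cdots b_n,c).$$
Write $m_x$ for these iterated products, where $x$ records the arity and the type. Simultaneous substitution sends $(g,f_1,\dots,f_n)$ to $g\circ m_x(f_1,\dots,f_n)\circ\kappa$, where
$$\kappa:m_{x(x_1,\dots,x_n)}\to m_x(m_{x_1},\dots,m_{x_n})$$
is a composite of whiskered constraints. The map $j$ is precomposition with a whiskered $\lambda$. The identities of $i$ and $ab$ give chosen tensors.

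Conversely, suppose $A$ has chosen tensors. Its category $C$ of tight unary maps is skew monoidal, with structure determined by
$$\begin{aligned}
(uv)\circ\theta_{a,b}&=\theta_{a',b'}(jv)\circ u \qquad (u:a\to a',\ v:b\to b'),\\
\alpha\circ\theta_{ab,c}\circ\theta_{a,b}&=\theta_{a,bc}(j\theta_{b,c}),\\
\lambda\circ\theta_{i,a}\circ\theta_0&=j1_a,\qquad\qquad \rho=\theta_{a,i}(\theta_0).
\end{aligned}\tag{2.1}$$
Precomposition with the iterated composites $\theta_x$ of chosen tensors is an isomorphism $UC\to A$.

**Proposition 2.1.** *These statements hold over $\mathcal V$, and $U$ is an isomorphism on hom-categories. A lax monoidal $\mathcal V$-functor $F$ is strict monoidal exactly when $UF$ is strict.*

*Proof.* For a skew monoidal $\mathcal V$-category, the $m_x$ are $\mathcal V$-functors and the $\kappa$ are $\mathcal V$-natural. The equations between the constraints are equations in the underlying ordinary category, where they hold by [BL]. Hence the same formulas define a skew $\mathcal V$-multicategory $UC$. In the same way $U$ is defined on lax monoidal $\mathcal V$-functors and their transformations.

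Now let $A$ have chosen tensors. The first line of (2.1) defines the tensor product on hom-objects. Its functoriality, and the $\mathcal V$-naturality of the constraints, may be checked after precomposing with left universal points. The two sides of the naturality squares then reduce to a common expression:

- $\theta\big((j\theta)(jv,jw)\big)\circ u$ for $\alpha$;
- $jv$ for $\lambda$;
- $\theta(\theta_0)\circ u$ for $\rho$.

The five axioms hold by the ordinary theorem applied to $\mathcal V(\mathbb 1,A)$. So does the equation between points $\kappa\circ\theta_{x(x_1,\dots,x_n)}=\theta_x(\theta_{x_1},\dots,\theta_{x_n})$, written here with simultaneous substitution. Induction on the first line of (2.1) gives $m_x(\bar f)\circ\theta_x=\theta_x(\bar f)$. Therefore
$$g\circ m_x(\bar f)\circ\kappa\circ\theta_{x(x_1,\dots,x_n)}=(g\circ\theta_x)(f_1\circ\theta_{x_1},\dots,f_n\circ\theta_{x_n}).$$
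Thus the isomorphisms $-\circ\theta_x$ preserve substitution. They preserve tight and loose identities, and hence preserve $j$, since $jt=t\circ j1$. So they form a strict isomorphism $UC\cong A$.

Finally, let $F:UC\to UC'$ be a morphism. Its tight unary part is a $\mathcal V$-functor. The points $F\theta_{a,b}$ and $F\theta_0$ give maps $Fa\,Fb\to F(ab)$ and $i\to Fi$. The former are $\mathcal V$-natural by the first line of (2.1), and the lax monoidal axioms hold by the ordinary theorem. These data determine $F$, because every multimap is uniquely of the form $g\circ\theta_x$ and $F(g\circ\theta_x)=Fg\circ F\theta_x$. The two structure maps are identities exactly when $F$ is strict.

By the same factorisation, a family of tight unary points is a 2-cell exactly when it is natural with respect to tight unary maps and chosen tensors. This says that it is $\mathcal V$-natural and monoidal. ∎

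This proves Theorem A(1). It also shows that $\mathrm{Skew}^{\mathrm{str}}_{\mathcal V}$ is equivalent to the category $\mathcal N$ of small skew $\mathcal V$-multicategories with chosen tensors and strict morphisms. The equivalence preserves and reflects weak equivalences.

A strict morphism is homotopy strong, since left universal points for a given context are unique up to isomorphism. So there is a forgetful functor $\mathcal N\to\mathcal M$.

## 3. Modules

For part 3 we must rectify whole diagrams. Fix a small poset $E$ and a diagram $(A_e)_{e\in E}$ of small skew $\mathcal V$-multicategories. For $d\le e$, a subscript $e$ denotes the image in $A_e$ of data from $A_d$. Put ${\uparrow}d=\{e: e\ge d\}$.

Let $\mathcal L_E$ be the following $\mathcal V$-category. An object $K$ consists of:

- objects $K_e(\Gamma)\in\mathcal V$, for $e\in E$ and $\Gamma$ a list in $A_e$;
- an associative, unital substitution $k\mapsto k(\bar g)$ of loose multimaps into $\Gamma$;
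- functorial transition maps $K_d(\Gamma)\to K_e(\Gamma_e)$ compatible with substitution.

Let $\mathcal Q_E$ be the $\mathcal V$-category of *modules*. A module $X$ consists of objects $X_e(\Gamma;c)$ with substitution in $\Gamma$ and transitions $X_d(\Gamma;c)\to X_e(\Gamma_e;c_e)$ as above. It also has an associative, unital action
$$A_e(b|\Delta;c)\otimes X_e(\Gamma;b)\to X_e(\Gamma\Delta;c),\qquad (t,x)\mapsto t\circ x,$$
which commutes with transitions and satisfies $(t\circ x)(\bar g,\bar g')=t(\bar g')\circ x(\bar g)$.

In both categories, morphisms preserve all the structure. Limits and colimits, including weighted ones, are computed componentwise.

The formulas
$$(K\otimes K')_e(\Gamma)=\coprod_{\Gamma=\Gamma_1\Gamma_2}K_e(\Gamma_1)\otimes K'_e(\Gamma_2),\qquad
(K\otimes X)_e(\Gamma;c)=\coprod_{\Gamma=\Gamma_1\Gamma_2}K_e(\Gamma_1)\otimes X_e(\Gamma_2;c)\tag{3.1}$$
make $\mathcal L_E$ a monoidal $\mathcal V$-category acting on $\mathcal Q_E$. Substitution and transitions act factorwise, and $t\circ(k,x)=(k,t\circ x)$. The unit has value $\mathbb 1$ on empty lists and $\varnothing$ otherwise. We suppress the associativity and unit isomorphisms.

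For an object $b$ and a context $(s|\Gamma)$ of $A_d$, define $y_db\in\mathcal L_E$ and $h_d(s|\Gamma)\in\mathcal Q_E$ by
$$(y_db)_e(\Delta)=A_e(-|\Delta;b_e),\qquad h_d(s|\Gamma)_e(\Delta;c)=A_e(s_e|\Gamma_e\Delta;c)$$
when $e\ge d$, and by $\varnothing$ otherwise. Put $h_da=h_d(a|\,)$ and $y_d(b_1\dots b_n)=y_db_1\otimes\dots\otimes y_db_n$. For $n=0$ the latter means the unit on ${\uparrow}d$, extended by $\varnothing$. The *module of loose multimaps* is
$$J_e(\Delta;c)=A_e(-|\Delta;c).$$

Evaluation at identities gives Yoneda isomorphisms
$$\mathcal L_E(y_d\Gamma,K)\cong K_d(\Gamma),\qquad \mathcal Q_E(y_d\Gamma\otimes h_dc,\,X)\cong X_d(\Gamma;c).\tag{3.2}$$
The inverse of the second sends $x$ to $(\bar g,t)\mapsto t\circ x_e(\bar g)$, and the first is similar.

The component functors are thus representable, cocontinuous and jointly conservative. By [Ke, Theorem 5.26], $\mathcal L_E$ and $\mathcal Q_E$ are equivalent to categories of $\mathcal V$-presheaves on small $\mathcal V$-categories, with the component functors as the evaluations.

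The action is cocontinuous in each variable, so it has right adjoints:
$$\mathcal L_E(K,[Y,X])\cong\mathcal Q_E(K\otimes Y,X)\cong\mathcal Q_E(Y,\{K,X\}).$$
By (3.2) we may take
$$[Y,X]_d(\Gamma)=\mathcal Q_{\uparrow d}(y_d\Gamma\otimes Y,X),\qquad
\{K,X\}_d(\Gamma;c)=\mathcal Q_{\uparrow d}(K\otimes y_d\Gamma\otimes h_dc,X),\tag{3.3}$$
where restriction to ${\uparrow}d$ is implicit. With these choices, restriction to an upward closed subset of $E$ strictly preserves $\otimes$, both right adjoints, and their evaluation maps.

Over ${\uparrow}d$, formulas (3.2) and (3.3) give
$$[h_db,X]_e(\Gamma)\cong X_e(\Gamma;b_e),\qquad \{y_db,X\}_e(\Gamma;c)\cong X_e(b_e\Gamma;c).\tag{3.4}$$
In particular, $[h_db,J]\cong y_db$ and $\{y_db,h_da\}\cong h_d(a|b)$.

### A skew multicategory of modules

Fix any $I\in\mathcal Q_E$. Put $GY=[Y,I]$, and $G\bar Y=GY_1\otimes\dots\otimes GY_n$ for a list $\bar Y$ of modules. Define $\mathbb B=\mathbb B(E,I)$ to have the modules as objects, and
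$$\mathbb B(X|\bar Y;Z)=\mathcal Q_E(G\bar Y\otimes Z,X),\qquad
\mathbb B(-|\bar Y;Z)=\mathcal Q_E(G\bar Y\otimes Z,I)\cong\mathcal L_E(G\bar Y,GZ).$$

**Lemma 3.1.**

1. *$\mathbb B(E,I)$ is a large skew $\mathcal V$-multicategory with chosen tensors. Its unit is $I$, and the tensor product of $X$ and $Y$ is $\{GY,X\}$.*
2. *Restriction to upward closed subsets of $E$ gives strict morphisms, functorially.*
3. *The assignment $a\mapsto h_da$ extends to a morphism $A_d\to\mathbb B({\uparrow}d,J)$ that is invertible on hom-objects and natural in $d$.*

*Proof.* (1) The loose multimaps form the multicategory of the objects $GY$ in the monoidal $\mathcal V$-category $\mathcal L_E$. Substitution into a tight multimap is precomposition with $g_1\otimes\dots\otimes g_n\otimes Z$. This gives (S1) and (S2).

For $f:G\bar Y\otimes Z\to X$ and $t:G\bar Y'\otimes Z'\to Z$, put
$$t\circ f=f\cdot(G\bar Y\otimes t),\qquad jt=\mathrm{ev}\cdot(GZ\otimes t).$$
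Here the dot is composition in $\mathcal Q_E$, and $\mathrm{ev}:GZ\otimes Z\to I$ is evaluation. Functoriality of the action gives (S3) and the second equation of (S4). The transpose of $j1_Z=\mathrm{ev}$ is $1_{GZ}$, the loose identity.

Let $g:G\bar Y\otimes Z\to I$ be loose, with transpose $\tilde g$. Then
$$jt\circ_1g=\mathrm{ev}\cdot(\tilde g\otimes t)=g\cdot(G\bar Y\otimes t).$$
Applying this to $jf$ gives the last equation of (S4).

These formulas show that $1_I\in\mathbb B(-|\,;I)$ is left universal. They also show that composition with the evaluation $GY\otimes\{GY,X\}\to X$ is the adjunction isomorphism
$$\mathcal Q_E(G\bar Y'\otimes Z,\{GY,X\})\cong\mathcal Q_E(GY\otimes G\bar Y'\otimes Z,X).$$
So this evaluation is left universal too.

(2) Restriction preserves all the structure just used.

(3) Since $[h_db,J]\cong y_db$, the isomorphisms on hom-objects are those of (3.2). A tight or loose multimap $f$ goes to $\hat f:(\bar g,t)\mapsto t\circ f_e(\bar g)$.

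Evaluating $\hat f\cdot(1\otimes\hat t)$ at identities gives $t\circ f$, so composition is preserved. For loose $g\in A_d(-|\Gamma;b)$, the transpose of $\hat g$ is the map $y_d\Gamma\to y_db$ given by substitution into $g$. So substitution and loose identities are preserved. Tight identities are clearly preserved, and hence so is $j$. Naturality in $d$ is immediate from the formula for $\hat f$. ∎

## 4. Homotopy theory of modules

A category of $\mathcal V$-valued functors on a small $\mathcal V$-category has an injective model structure whenever tensoring with its hom-objects preserves cofibrations [Mo, Theorem 4.4]. This holds here, because all objects of $\mathcal V$ are cofibrant.

Give $\mathcal L_E$ and $\mathcal Q_E$ these model structures. Cofibrations and weak equivalences are componentwise, so every object is cofibrant. By (3.1), each component of a pushout-product is a coproduct of pushout-products in $\mathcal V$. Hence both products in (3.1) are Quillen bifunctors, as is the tensoring over $\mathcal V$.

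Write $\langle-,-\rangle$ for any one of $\mathcal Q_E(-,-)$, $[-,-]$ and $\{-,-\}$. We have the following facts.

**(H1)** The products (3.1) preserve weak equivalences in each variable.

**(H2)** $\langle Y,-\rangle$ preserves limits, fibrations and trivial fibrations. If $X$ is fibrant, then $\langle-,X\rangle$ preserves weak equivalences.

**(H3)** Over ${\uparrow}d$, the functors $\mathcal Q_{\uparrow d}(y_d\Gamma\otimes h_dc,-)$, $[h_db,-]$ and $\{y_db,-\}$ preserve *all* weak equivalences.

**(H4)** Restriction to an upward closed subset preserves limits, weak equivalences and fibrations.

Facts (H1) and (H2) follow from the Quillen bifunctor property and Ken Brown's lemma. Fact (H3) follows from (3.2) and (3.4). For (H4), the left adjoint of restriction is extension by $\varnothing$, which preserves trivial cofibrations.

**Lemma 4.1.** *Suppose all transitions $A_d\to A_e$ are homotopy strong. If $\theta$ is a left universal point of $\gamma A_d(s|\Gamma;m)$, then $h_d(s|\Gamma)$ and $h_dm$ are weakly equivalent in $\mathcal Q_{\uparrow d}$.*

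*Proof.* Choose a weak equivalence $u:h_d(s|\Gamma)\to X$ with $X$ fibrant. By (3.2) and (H2), $X_d(\,;m)$ is fibrant. So $\gamma(u)\theta$ is represented by a point $x$ of $X_d(\,;m)$.

The corresponding map $\hat x:h_dm\to X$ has components $t\mapsto t\circ x_e$. Since $u$ is a module map, each component becomes in $\mathrm{Ho}\,\mathcal V$ the composite of $-\circ\theta_e$ with a component of $\gamma u$. Both are invertible, so $\hat x$ is a weak equivalence. ∎

### Spans

Let $\Sigma$ be the poset with elements $01,0,1$ and relations $01<0$ and $01<1$. Pull the diagram $A$ back to $E\times\Sigma$. An object of $\mathcal L_{E\times\Sigma}$ or $\mathcal Q_{E\times\Sigma}$ is then a span
$$X^0\leftarrow X^{01}\to X^1$$
over $E$, and $\otimes$ is computed termwise.

For spans $Y$ and $X$, let $\langle Y,X\rangle$ be the span with ends $\langle Y^0,X^0\rangle$ and $\langle Y^1,X^1\rangle$, and with apex
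$$H=\langle Y^{01},X^{01}\rangle\times_{\langle Y^{01},X^0\rangle\times\langle Y^{01},X^1\rangle}\big(\langle Y^0,X^0\rangle\times\langle Y^1,X^1\rangle\big).$$
A map of spans is a compatible triple of maps. Transposing such triples shows that this construction computes $[-,-]$ and $\{-,-\}$ over $E\times\Sigma$. For the $\mathcal V$-valued hom, the apex is $\mathcal Q_{E\times\Sigma}(Y,X)$ and the legs are the two restriction maps.

Call a span $X$ *good* if:

- both legs are weak equivalences;
- $X^1$ is fibrant;
- $X^{01}\to X^0\times X^1$ is a fibration.

We do **not** assume that $X^0$ is fibrant. Any weak equivalence $w:X^0\to X^1$ with fibrant target yields a good span with these ends: factor $(1,w):X^0\to X^0\times X^1$ as a trivial cofibration followed by a fibration.

**Lemma 4.2.** *Let $X$ be a good span. Let $Y$ be a span whose legs are weak equivalences, and suppose $\langle Y^0,-\rangle$ preserves all weak equivalences. Then $\langle Y,X\rangle$ is good.*

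*Proof.* Put $Z^0=\langle Y^0,X^0\rangle$, $Z^1=\langle Y^1,X^1\rangle$ and $Z'=\langle Y^{01},X^1\rangle$. By (H2), the induced map $u:Z^1\to Z'$ is a weak equivalence between fibrant objects. Put
$$P=Z^0\times_{\langle Y^{01},X^0\rangle}\langle Y^{01},X^{01}\rangle .$$

*The fibration condition.* The map $P\to Z^0\times Z'$ is a pullback of $\langle Y^{01},X^{01}\rangle\to\langle Y^{01},X^0\times X^1\rangle$, so it is a fibration. Its pullback along $1\times u$ is $H\to Z^0\times Z^1$, which is therefore a fibration.

*The left leg.* In the slice model category over $Z^0$, the map $1\times u$ is a weak equivalence between fibrant objects. In any model category, the pullback of such a map along a fibration is a weak equivalence [Hi, Proposition 13.1.2]. Hence $H\to P$ is a weak equivalence.

Since $X^1$ is fibrant, $X^{01}\to X^0$ is a trivial fibration. By (H2) and pullback, so is $P\to Z^0$. Thus $H\to Z^0$ is a weak equivalence.

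*The right leg.* Since $X^0$ is cofibrant, $X^{01}\to X^0$ has a section. Composing it with the other leg gives a weak equivalence $w:X^0\to X^1$. The section also induces a section $Z^0\to P$ of $P\to Z^0$, necessarily a weak equivalence. The composite $Z^0\to P\to Z'$ is
$$\langle Y^0,X^0\rangle\xrightarrow{\langle1,w\rangle}\langle Y^0,X^1\rangle\longrightarrow\langle Y^{01},X^1\rangle .$$
The first map is a weak equivalence by hypothesis, and the second by (H2). So $P\to Z'$ is a weak equivalence.

The composites $H\to P\to Z'$ and $H\to Z^1\xrightarrow{u}Z'$ agree. By two-out-of-three, $H\to Z^1$ is a weak equivalence. ∎

## 5. Rectification

**Proposition 5.1.** *Let $D$ be a small poset and $D'\subseteq D$ an upward closed subset. Let $A:D\to\mathcal M$ be a diagram with a given lift to $\mathcal N$ over $D'$. Then there are diagrams $R:D\to\mathcal M$ and $B:D\to\mathcal N$ and natural weak equivalences*
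$$A\xleftarrow{\ p\ }R\xrightarrow{\ q\ }B .$$
*Over $D'$ this whole span lifts to $\mathcal N$, with the given lift of $A$ at one end and $B$ at the other. The hom-objects of each $B_d$ are fibrant.*

*Proof.* Choose a good span $\hat I=(J\leftarrow I^{01}\to I)$ in $\mathcal Q_D$. By (H4), its restriction to each ${\uparrow}d$ is good. We first construct large skew multicategories and cut them down at the end.

**Step 1: construction of $B$.** Let $B_d\subseteq\mathbb B({\uparrow}d,I)$ be full on the fibrant modules that are weakly equivalent to $h_da$ for some $a\in A_d$. Each such module receives a weak equivalence from $h_da$, since $h_da$ is cofibrant. The hom-objects of $B_d$ are fibrant by (H2). By (H4), restriction maps $B_d$ into $B_e$ for $d\le e$.

We claim that $B_d$ is closed under the chosen tensors. Over ${\uparrow}d$ we have $I\simeq J=h_d(-|\,)$, so $I\in B_d$ by Lemma 4.1.

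Next, let $h_da\to X$ and $h_db\to Y$ be weak equivalences with fibrant targets. By (H2) and (H3) there are weak equivalences
$$[Y,I]\longrightarrow[h_db,I]\longleftarrow[h_db,J]\cong y_db .$$
The same two facts show that $\{[Y,I],X\}$ is fibrant and that
$$\{[Y,I],X\}\simeq\{y_db,X\}\simeq\{y_db,h_da\}\cong h_d(a|b).$$
So it lies in $B_d$ by Lemma 4.1. Thus $B_d$ has chosen tensors, and the transitions are strict by Lemma 3.1(2).

**Step 2: construction of $R$.** An object of $R_d$ is a pair $(a,X)$, where $a\in A_d$ and $X$ is a good span in $\mathcal Q_{\uparrow d}$ with $X^0=h_da$. Hom-objects and composition are those of $\mathbb B({\uparrow}d\times\Sigma,\hat I)$. Restriction defines the transitions $R_d\to R_e$.

The subsets ${\uparrow}d\times\{0\}$ and ${\uparrow}d\times\{1\}$ are upward closed. By Lemma 3.1(2) and (3), restriction to them gives morphisms
$$p_d:R_d\to A_d,\quad (a,X)\mapsto a,\qquad\qquad q_d:R_d\to B_d,\quad (a,X)\mapsto X^1,$$
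natural in $d$. Both are surjective on objects, because every weak equivalence from $h_da$ to a fibrant module yields a good span.

**Step 3: $p$ and $q$ are weak equivalences.** Take objects $(a,X)$, $(b_k,Y_k)$ and $(c,Z)$ of $R_d$. By Lemma 4.2 and (H3), each span $GY_k=[Y_k,\hat I]$ is good. Its $0$-end is isomorphic to $y_db_k$.

By (H1), the legs of the span
$$S=GY_1\otimes\dots\otimes GY_n\otimes Z$$
are weak equivalences. Moreover $S^0\cong y_d(b_1\dots b_n)\otimes h_dc$. So by (H3), Lemma 4.2 applies to the $\mathcal V$-valued homs $\langle S,X\rangle$ and $\langle S,\hat I\rangle$.

The first of these spans is
$$A_d(a|\bar b;c)\xleftarrow{\ p_d\ }R_d\big((a,X)\,\big|\,(b_1,Y_1)\dots(b_n,Y_n);(c,Z)\big)\xrightarrow{\ q_d\ }B_d(X^1|\bar Y^1;Z^1).$$
The second is the corresponding span of loose hom-objects. Both are good, so $p_d$ and $q_d$ are weak equivalences.

By (E), $R_d$ is homotopy left representable. The transitions of $R$ are homotopy strong, because those of $A$ are, and because $\gamma p$ preserves and reflects left universal points.

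**Step 4: the lift over $D'$.** Let $d\in D'$. Every $A_e$ with $e\ge d$ has chosen tensors, and the transitions preserve them. Hence composition with the chosen tensors gives *isomorphisms* of modules over ${\uparrow}d$,
$$h_di\cong J,\qquad h_d(ab)\cong h_d(a|b).\tag{5.1}$$
These are compatible with restriction.

For $(a,X),(b,Y)\in R_d$, consider the tensor product $T=\{GY,X\}$ in $\mathbb B({\uparrow}d\times\Sigma,\hat I)$. It is good by Lemma 4.2 and (H3), and $T^0\cong h_d(a|b)$. Replace its $0$-end by $h_d(ab)$ using (5.1). This gives an isomorphic good span $T'$ and an object $(ab,T')$ of $R_d$.

The composite
$$GY\otimes T'\cong GY\otimes T\xrightarrow{\mathrm{ev}}X$$
is left universal. Its image under $q_d$ is the chosen tensor of $X^1$ and $Y^1$. Its image under $p_d$, computed by evaluating at identities, is $\theta_{a,b}$.

Likewise, replacing the $0$-end of $\hat I$ by $h_di$ gives a left universal nullary point of $R_d$ lying over the chosen ones in $A_d$ and $B_d$. All these choices commute with restriction. So over $D'$, each $R_d$ has chosen tensors, and the transitions, $p$ and $q$ are strict.

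**Step 5: smallness.** Choose an object of $R_d$ over each object of each $A_d$. Starting from these, generate sets of objects in all the $R_d$ and $B_d$ by repeatedly adjoining:

- images under the transitions and under $q$;
- the chosen units and tensor products in each $B_d$, and in $R_d$ for $d\in D'$;
- one preimage under $q_d$ of each selected object of $B_d$.

The union over countably many rounds gives small full sub-multicategories closed under these operations. On them $p$ and $q$ remain surjective on objects and remain weak equivalences on hom-objects. All the conclusions therefore persist. ∎

## 6. Proof of Theorem A(2) and (3)

For part 2, apply Proposition 5.1 with $D$ a point and $D'$ empty, and write $B\cong UC$ by Proposition 2.1. The converse follows from (E).

For part 3, it suffices to show that $\mathcal N\to\mathcal M$ induces an equivalence of ∞-categorical localisations, formed in a larger universe.

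Let $\mathcal N_n$ be the category of functors $[n]\to\mathcal N$ and natural weak equivalences, and define $\mathcal M_n$ likewise. The localisation of a relative category is, functorially, the complete Segal space generated by its classification diagram [MG, §3]. The classification diagrams here are $n\mapsto N\mathcal N_n$ and $n\mapsto N\mathcal M_n$. So it suffices to prove that each map
$$u:N(\mathcal N_n^{\mathrm{op}})\to N(\mathcal M_n^{\mathrm{op}})$$
is a weak homotopy equivalence. Passing to opposites has not changed the homotopy types.

A map of Kan complexes is a weak equivalence if, for every $k\geq 0$, every commutative square from $\partial\Delta^k\subseteq\Delta^k$ to that map is homotopic, through commutative squares, to one with a diagonal filler. We apply this criterion to $\mathrm{Ex}^\infty u$.

Any such square factors through $\mathrm{Ex}^m u$ for some $m\ge1$. It then transposes to a square from $\mathrm{sd}^m\partial\Delta^k\subseteq\mathrm{sd}^m\Delta^k$ to $u$. Fillers transpose back. Homotopies of squares do too, using the natural map $\mathrm{sd}^m(K\times\Delta^1)\to\mathrm{sd}^mK\times\Delta^1$ given by the projections and the last vertex map. So it suffices to deform the transposed square to one with a filler.

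Now $\mathrm{sd}^m\Delta^k$ is the nerve of the face poset $P$ of the finite simplicial complex $\mathrm{sd}^{m-1}\Delta^k$. Its boundary is the nerve of a downward closed subset $P'$. The transposed square is therefore a diagram
$$A:\ D=P^{\mathrm{op}}\times[n]\longrightarrow\mathcal M$$
that sends arrows in the $P$ direction to weak equivalences, together with a lift to $\mathcal N$ over $D'=(P')^{\mathrm{op}}\times[n]$. The subset $D'$ is upward closed.

Apply Proposition 5.1. By two-out-of-three, $R$ and $B$ also send arrows in the $P$ direction to weak equivalences, so they define squares of the same kind. The natural transformations $p$ and $q$, with their lifts over $D'$, are homotopies of squares. The square defined by $B$ has a diagonal filler, because all of $B$ lies in $\mathcal N$. This proves Theorem A. ∎

## 7. Proof of Theorem B

Take $\mathcal V$ to be simplicial sets with the Kan–Quillen model structure.

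Coloured simplicial operads present ∞-operads [CM, CHH], and a coloured simplicial operad over the associative operad is the same as a non-symmetric simplicial multicategory. A monoidal ∞-category is therefore presented by a simplicial multicategory $M$ that is *homotopy representable*. This means that each list $\Gamma$ has a point $\theta\in M(\Gamma;m)$ inducing weak equivalences
$$M(\Delta\, m\,\Delta';c)\to M(\Delta\,\Gamma\,\Delta';c)$$
for all $\Delta,\Delta',c$.

Regard $M$ as a skew multicategory in which $j$ is the identity. We say that $C$ *presents* $M$ if $UC$ is connected to $M$ by weak equivalences.

### Existence

$M$ is homotopy left representable, so Theorem A(2) gives a presentation $C$ enriched in Kan complexes. The ordinary skew multicategory $\pi_0UC$ is equivalent to $\pi_0M$. Hence its maps $j$ are bijective and its loose multicategory is representable.

In a representable multicategory, universal multimaps are closed under substitution in every position [He]. The last three equations of (2.1) therefore exhibit each of $\alpha,\lambda,\rho$ as the comparison between two universal multimaps with the same inputs. So these maps are invertible in $\pi_0C$.

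### Sharpness

Let $C$ be a skew monoidal simplicial category in which $\lambda_i$ or $\rho_i$ is invertible. One of the five axioms is $\lambda_i\rho_i=1$, so the two are mutually inverse.

For $n$-simplices $f,g$ of $C(i,i)$, enriched naturality gives
$$f\otimes1=\rho_if\lambda_i,\qquad 1\otimes g=\rho_ig\lambda_i .$$
The left-hand sides commute, so $f$ and $g$ commute. This is the Eckmann–Hilton argument, and it shows that $C(i,i)$ is a commutative simplicial monoid.

The identity component of $C(i,i)$ is then weakly equivalent to a product of Eilenberg–Mac Lane spaces [Ha, Corollary 4K.7]. On such a product, precomposition with the Hopf map $S^3\to S^2$ is the zero operation $\pi_2\to\pi_3$.

Now let $\mathbb S\to F$ be a trivial cofibration from the sphere spectrum to a fibrant object, in the stable model structure on symmetric spectra of simplicial sets [HSS]. Let $M$ be the one-object simplicial multicategory with
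$$M(n)=\mathrm{Map}(F^{\wedge n},F).$$
Each $F^{\wedge n}$ is cofibrant and weakly equivalent to $\mathbb S$, so there is a weak equivalence $F^{\wedge n}\to F$. It remains a weak equivalence between cofibrant objects after smashing on either side with copies of $F$. Since $F$ is fibrant, $M$ is homotopy representable.

Suppose $C$ presents $M$. Since $M$ has one object,
$$C(i,i)\simeq\mathrm{Map}(F,F)\simeq\Omega^\infty\mathbb S .$$
On every component of this space, precomposition with the Hopf map is multiplication by $\eta$ from $\pi_2^s$ to $\pi_3^s$. This is nonzero, because $\eta^3\neq0$ [To]. So neither $\lambda_i$ nor $\rho_i$ is invertible in $C$. ∎

I do not know whether $\alpha$ can always be made invertible in the first assertion of Theorem B.
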